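# Gluing factorization algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the gluing problem for Costello–Gwilliam factorization algebras that are not assumed locally constant or constructible. On every locally compact Hausdorff space they form a sheaf of symmetric monoidal ∞-categories, provided the coefficient ∞-category is compactly generated or, more generally, compactly assembled. This covers unbounded chain complexes, spectra and spaces. Neither hypothesis can simply be dropped. Gluing fails on ℝ for a certain stable presentably symmetric monoidal coefficient category, and it fails for chain complexes on a certain separable metrizable space.

## 1. Introduction

All topological spaces are Hausdorff. Throughout, 𝒞 is a presentable symmetric monoidal ∞-category whose tensor product preserves colimits in each variable.

Let O(X) be the poset of open subsets of X. Let Disj(X) be the operad with these sets as colours, with one operation (U₁,…,Uₙ) → V if the Uᵢ are pairwise disjoint subsets of V, and none otherwise. A family of open subsets of U is a *Weiss cover* if every finite subset of U, including ∅, lies in some member. A *factorization algebra* [CG, KSW] is a Disj(X)-algebra A in 𝒞 satisfying two conditions.

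* A is *multiplicative*: the maps 𝟙 → A(∅) and A(U)⊗A(V) → A(U⊔V) are equivalences.
* A is a *Weiss cosheaf*: for every Weiss cover of an open set U, the object A(U) is the colimit of the Čech diagram.

These form a full subcategory Fact(X) of the ∞-category of Disj(X)-algebras. Requiring Weiss hyperdescent (§2) gives a full subcategory Fact^hyp(X).

**The gluing problem.** Let {X_α} be an open cover of X, and put X_I = ⋂_{α∈I} X_α. Is the restriction functor

$$\mathrm{Fact}(X)\longrightarrow \lim_{I\ \text{finite, nonempty}}\mathrm{Fact}(X_I)\tag{1}$$

an equivalence?

### Previous results

Karlsson, Scheimbauer and Walde describe the situation as follows: "Although widely expected (and sometimes claimed), there is no proof in the literature that factorization algebras can be glued" [KSW, §1]. The best results I know assume local constancy or constructibility.

* Matsuoka [Ma] proved gluing for locally constant factorization algebras on manifolds.
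* Karlsson, Scheimbauer and Walde [KSW, Theorems A and B] proved gluing, and constructed the symmetric monoidal structure, for constructible factorization algebras on conically smooth stratified spaces with enough good disks. Their result holds for every 𝒞.
* Carmona and Švraka [CŠ] proved descent along hypercovers for constructible factorization algebras on manifolds with corners.

The argument of [KSW] uses constructibility to obtain Weiss descent on a disjoint union of open sets lying in different patches (Step 2b of their §1.1). We resolve this step in general.

### New results

Call 𝒞 *compactly assembled* if its underlying ∞-category is a retract, through colimit-preserving functors, of a compactly generated presentable ∞-category. No compatibility between compact objects and ⊗ is required. Examples are the unbounded derived ∞-category D(k) of a commutative ring, vector spaces, spectra, spaces and Cat_∞.

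Call X *locally σ-compact* if its σ-compact open subsets form a basis. Every locally compact space is locally σ-compact: use the sets {f > 0} with f continuous and compactly supported.

**Theorem A.** *Let 𝒞 be compactly assembled.*

1. *If X is locally σ-compact, then (1) is an equivalence for every open cover. Moreover, Fact(X) is closed under the pointwise tensor product, and U ↦ Fact(U) is a sheaf of symmetric monoidal ∞-categories.*
2. *For Fact^hyp the same statements hold on every Hausdorff space.*

For functors F on O(X) and G on O(Y), define F⊠G on O(X⊔Y) = O(X)×O(Y) by (U,V) ↦ F(U)⊗G(V). The main step is the following Künneth theorem.

**Theorem B.** *Let 𝒞 be compactly assembled.*

1. *If F and G are Weiss cosheaves and X is locally σ-compact, then F⊠G is a Weiss cosheaf.*
2. *If F and G are Weiss hypercosheaves, then so is F⊠G.*

In unrestricted generality the expected gluing statement is false.

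**Theorem C.** *Let k be a field.*

1. *There is a stable k-linear 𝒞 with the following properties on every nonempty manifold of positive dimension. The functor (1) is not essentially surjective for some cover by two open sets, and Fact is not closed under the pointwise tensor product. Both failures also occur for Fact^hyp.*
2. *For 𝒞 = D(k), there is a separable metrizable space with a cover by two disjoint open sets for which (1) is not essentially surjective.*

In particular, the word "constructible" cannot just be deleted from the gluing theorem of [KSW]. The hyperdescent variant is also studied, in connection with additivity, by Ayala and Berry [AyB]. I claim no priority for the positive statements about tensor products in that variant.

### Method

The approach comes from the gluing of algebraic quantum field theories by Anastopoulos and Benini [AB]. They glue entire theories by a left adjoint in operad algebras. To control a product of observables from different patches, they subdivide twice [AB, proof of Theorem 4.3]. One observable is cut into finitely many pieces. The other is then cut by a partition of unity *adapted to the supports of those pieces*, so that every resulting pair is of a permitted kind.

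An abstract factorization algebra has no partitions of unity. Lemma 3 shows that the adapted double subdivision nevertheless survives if an "observable" is taken to be a map out of a compact object. The passage from Theorem B to Theorem A follows the outline of [KSW], and we prove it in full.

## 2. Weiss cosheaves

A *sieve* in a poset P is a downward closed subset. Write ↓U for the sieve generated by U, and y for the Yoneda embedding into the ∞-category PSh(P) of presheaves of spaces. We regard a sieve as a subobject of the terminal presheaf.

Let F: P → ℰ be a functor to a presentable ∞-category, and let F̂: PSh(P) → ℰ be its colimit-preserving extension. For a sieve S, let F_S be the left Kan extension of F|_S to P. Thus

$$F_S(U)=\operatorname*{colim}_{V\in S,\ V\le U}F(V)=\hat F(S\cap{\downarrow}U).$$

Call F *S-small* if F_S → F is an equivalence.

**Lemma 1.**

(a) *S-small functors are closed under colimits.*

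(b) *If F is S-small, then F_{S∩T} → F_T is an equivalence for every sieve T. In particular, F is T-small whenever S ⊂ T.*

(c) *If S is a directed union of sieves Sᵢ, then F_S ≃ colim F_{Sᵢ}.*

(d) *If ℰ is compactly generated, so is Fun(P,ℰ). In that case every map from a compact object to F_S factors through an S-small compact object.*

*Proof.* (a) The functor F ↦ F_S preserves colimits.

(b) For V ∈ T we have S∩↓V = S∩T∩↓V. So F|_T is left Kan extended from S∩T, and transitivity of Kan extensions applies.

(c) A directed union of sieves is their colimit in PSh(P).

(d) The left adjoints of the evaluation functors send compact generators of ℰ to compact generators of Fun(P,ℰ). The same holds with S in place of P, so F|_S is a filtered colimit of compact objects. Left Kan extension to P preserves this colimit. It also preserves compact objects, because its right adjoint preserves colimits. ∎

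A *Weiss sieve on U* is a sieve in O(U) which is a Weiss cover. The colimit in presheaves of the Čech nerve of a family is the sieve it generates. So F is a Weiss cosheaf if and only if F̂ inverts S → yU for every open U and every Weiss sieve S on U. A Weiss sieve on X restricts to one on each open subset. Hence a Weiss cosheaf on X is S-small for every Weiss sieve S on X.

For a finite set s ⊂ X, the *stalk* of a presheaf H is the filtered colimit H_s = colim_{U⊃s} H(U). The stalk functor preserves colimits and finite limits. The stalk (yU)_s is a point if s ⊂ U and is empty otherwise. Call F a *Weiss hypercosheaf* if F̂ inverts all stalkwise equivalences. Such an F is a Weiss cosheaf. Let ℋ_X be the localization of PSh(O(X)) at the stalkwise equivalences. It is presentable by [HTT, 5.5.4.15–16].

Both descent conditions are preserved by restriction to open subsets. They are also preserved by pushforward (f_*F)(U) = F(f⁻¹U) along a continuous map. Indeed, f⁻¹ preserves Weiss covers and intersections, and the colimit-preserving extension of f⁻¹ sends H to a presheaf whose stalk at s is H_{f(s)}. Pushforward also preserves multiplicative algebras.

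**Lemma 2.** *Let 𝔅 be a sieve in O(X) and let F be 𝔅-small. If the restriction of F to each B ∈ 𝔅 is a Weiss cosheaf, then so is F. The same holds for hypercosheaves.*

*Proof.* For every presheaf H,

$$\hat F(H)\simeq \hat F(H\times\mathfrak B)\simeq\operatorname*{colim}_{B\in\mathfrak B}\hat F(H\times yB).$$

The first equivalence holds because both sides preserve colimits in H and agree on representables. The presheaf H×yB is the extension by ∅ of H|_{O(B)}. Restriction to O(B) takes a Weiss sieve on U to a Weiss sieve on U∩B, and it preserves stalkwise equivalences. So each term of the colimit inverts the required maps. ∎

## 3. Proof of Theorem B

Choose colimit-preserving functors i: 𝒞 → ℰ and r: ℰ → 𝒞 with ri ≃ id and ℰ compactly generated. Replace F and G by iF and iG, and replace the tensor product by

$$\mu:\mathcal E\times\mathcal E\to\mathcal C,\qquad \mu(a,b)=ra\otimes rb.$$

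This preserves the descent hypotheses and does not change F⊠G. So in this section F and G take values in ℰ, and ⊠ is formed using a functor μ that preserves colimits in each variable.

**Lemma 3 (adapted subdivision).** *Let X be σ-compact, let F and G be Weiss cosheaves on X and Y, and let R ⊂ O(X)×O(Y) be a Weiss sieve on X⊔Y. Let a: p → F and b: q → G be maps from compact objects of the respective functor categories. Then there are sieves S ⊂ O(X) and T ⊂ O(Y) with S×T ⊂ R such that a factors through F_S and b factors through G_T.*

*Proof.* If X is empty, take S = {∅} and T = {V : (∅,V) ∈ R}. Otherwise write X = ⋃Kₙ with K₁ ⊂ K₂ ⊂ ⋯ nonempty and compact.

Let Wₙ be the sieve of those V ∈ O(Y) with the following property: every subset of Kₙ with at most n elements has an open neighbourhood U such that (U,V) ∈ R.

*Each Wₙ is a Weiss sieve on Y.* Fix a finite set t ⊂ Y. For each x ∈ (Kₙ)ⁿ choose (U_x,V_x) ∈ R with x ∈ (U_x)ⁿ and t ⊂ V_x. Finitely many of the sets (U_x)ⁿ cover the compact space (Kₙ)ⁿ. The intersection of the corresponding V_x contains t and belongs to Wₙ.

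*Subdividing b.* We construct sieves O(Y) = T₀ ⊃ T₁ ⊃ ⋯ such that b factors through every G_{Tₙ}, and such that for n ≥ 1 the sieve Tₙ is finitely generated and contained in Wₙ. Suppose b has been lifted to G_{Tₙ₋₁}. By Lemma 1(b,c),

$$G_{T_{n-1}}\simeq G_{T_{n-1}\cap W_n}\simeq\operatorname*{colim}_T G_T,$$

where T runs over the directed set of finitely generated sieves contained in Tₙ₋₁∩Wₙ. Since q is compact, the lift factors through one G_T. Let Tₙ be this T.

*Subdividing a.* Put

$$S_n=\{U\in O(X): (U,V)\in R\text{ for all }V\in T_n\}.$$

These sieves increase with n, because the Tₙ decrease. Let s ⊂ Kₙ have at most n elements. Each of the finitely many generators V of Tₙ lies in Wₙ, so s has a neighbourhood U_V with (U_V,V) ∈ R. The intersection of these neighbourhoods lies in Sₙ.

Every finite subset of X is such an s for some n. Hence ⋃Sₙ is a Weiss sieve, and F ≃ colim F_{Sₙ} by Lemma 1(c). Since p is compact, a factors through some F_{S_N}. Take S = S_N and T = T_N. ∎

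*Proof of Theorem B(1).* First let X be σ-compact, and let R be a Weiss sieve on X⊔Y. We show that F⊠G is R-small.

Let 𝒦 be the ∞-category of pairs (p → F, q → G) with p and q compact. It is filtered, and

$$F\boxtimes G\simeq\operatorname*{colim}_{\mathcal K}\,p\boxtimes q.$$

Let 𝒦₀ be the full subcategory of pairs for which p⊠q is R-small.

By Lemma 3 and Lemma 1(d), every object of 𝒦 maps to a pair (p′,q′) with p′ S-small, q′ T-small and S×T ⊂ R. Since μ preserves colimits in each variable, p′⊠q′ is (S×T)-small. It is therefore R-small by Lemma 1(b). So every object of 𝒦 maps to an object of 𝒦₀.

It follows that, for each κ ∈ 𝒦, the ∞-category of objects of 𝒦₀ under κ is filtered: a finite diagram in it has a cocone in 𝒦_{κ/}, and the vertex of this cocone maps to an object of 𝒦₀. Filtered ∞-categories are weakly contractible, so 𝒦₀ → 𝒦 is cofinal [HTT, 4.1.3.1]. By Lemma 1(a), F⊠G is R-small.

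Now let X be locally σ-compact, and let R be a Weiss sieve on an arbitrary open set U⊔V. The σ-compact open subsets U′ ⊂ U form a directed Weiss cover of U, so F(U) ≃ colim F(U′). The sieve R∩↓(U′,V) is Weiss on U′⊔V. Let R′ ⊂ R be the directed union of these sieves. By Lemma 1(c) and the first case,

$$\operatorname*{colim}_{R'} F\boxtimes G\simeq\operatorname*{colim}_{U'}\mu(F(U'),G(V))\simeq\mu(F(U),G(V)).$$

It remains to compare R′ with R. Let Σ be the Weiss sieve on U generated by the sets U′, so that R′ = R∩(Σ×O(V)). The restriction of F⊠G to U⊔V is (Σ×O(V))-small, because F|_U is Σ-small. By Lemma 1(b), the colimits over R′ and over R agree. ∎

*Proof of Theorem B(2).* The colimit-preserving extension of F⊠G is the composite

$$\mathrm{PSh}(O(X)\times O(Y))=\mathrm{Fun}(O(X)^{op},\mathrm{PSh}(O(Y)))\xrightarrow{\ \hat G\ }\mathrm{PSh}(O(X))\otimes\mathcal E\to\mathcal H_X\otimes\mathcal E\to\mathcal C.$$

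Here ⊗ is the tensor product of presentable ∞-categories, we identify PSh(O(X))⊗ℰ with Fun(O(X)^op,ℰ), and the last functor is induced by (H,e) ↦ μ(F̂H,e).

Let h be a stalkwise equivalence in the source. For each finite s ⊂ X, the partial stalk h_s is a stalkwise equivalence in PSh(O(Y)). Hence the image of h in ℋ_X⊗ℰ has invertible stalks Ĝ(h_s).

Since ℰ is compactly generated, ℋ_X⊗ℰ is the ∞-category of left exact functors (ℰ^ω)^op → ℋ_X. Under this identification, left exact left adjoints out of ℋ_X act by postcomposition [Ha, §2.2]. The stalk functors are jointly conservative on ℋ_X, and therefore also on ℋ_X⊗ℰ. So h is inverted. ∎

## 4. Proof of Theorem A

We treat Fact and Fact^hyp together. On the empty space a multiplicative algebra is an initial commutative algebra, so Fact(∅) is contractible. We may therefore assume that the cover has at least one member.

Let 𝔘 be the sieve generated by the cover, and let j: Disj(𝔘) → Disj(X) be the inclusion of the full suboperad on 𝔘. Let Fact(𝔘) consist of the Disj(𝔘)-algebras whose restriction to each U ∈ 𝔘 lies in Fact(U).

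Let 𝔅 be the set of finite disjoint unions of members of 𝔘. It is a sieve. It is a Weiss sieve on X because X is Hausdorff.

**Step 1. The right side of (1) is Fact(𝔘).** This step is due to [KSW].

For V ∈ 𝔘, the set of I with V ⊂ X_I is nonempty and closed under unions, hence weakly contractible. So the limit in (1) equals lim_{U∈𝔘} Fact(U). Taking algebras turns colimits of ∞-operads into limits. It therefore suffices to show that Disj(𝔘) = colim_{U∈𝔘} Disj(U) in ∞-operads.

The dendroidal nerve 𝒪 ↦ (τ ↦ Map(τ,𝒪)) is a fully faithful functor from ∞-operads to presheaves of spaces on trees [HM]. Hence it reflects colimits. Our operads are discrete and have no nonidentity isomorphisms. So Map(τ,Disj(𝔘)) is the discrete set of labellings of the edges of τ by members of 𝔘 for which each vertex carries an operation.

A labelling with root label V belongs to Disj(U) exactly when V ⊂ U. These U form a poset with a least element, which is contractible. Thus colim_U Map(τ,Disj(U)) ≃ Map(τ,Disj(𝔘)), as required.

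**Step 2. The gluing functor.** The restriction functor j* on algebras has a left adjoint j_!, the operadic left Kan extension [HA, 3.1.3.5]. It is computed as follows [HA, 3.1.1.15–16 and 3.1.3.1].

Let E(V) be the category of finite families (Uᵢ)_{i∈I} of pairwise disjoint members of 𝔘 contained in V. A morphism to (U′_l)_{l∈L} is a map f: I → L with Uᵢ ⊂ U′_{f(i)} for all i. Put A^⊗((Uᵢ)) = ⨂ᵢA(Uᵢ) and Ã = j_!A. Then the operations of Ã exhibit

$$\tilde A(V)\simeq\operatorname*{colim}_{E(V)}A^\otimes.\tag{2}$$

If V ∈ 𝔘, the one-member family (V) is terminal in E(V). So the unit A → j*j_!A is an equivalence.

Formula (2) also says that the underlying functor of Ã is the left Kan extension of A^⊗ along the union functor E(X) → O(X). That functor takes values in 𝔅. Hence Ã is 𝔅-small.

**Step 3. If A ∈ Fact(𝔘), then Ã is multiplicative.** We have Ã(∅) ≃ A(∅) ≃ 𝟙. Let V and V′ be disjoint open sets. The concatenation functor

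$$c:E(V)\times E(V')\to E(V\sqcup V')$$

has a right adjoint ρ, given by ρ((Uᵢ)) = ((Uᵢ∩V),(Uᵢ∩V′)). The functor A^⊗ sends the counit cρ → id to the tensor product of the maps

$$A(U_i\cap V)\otimes A(U_i\cap V')\to A(U_i).$$

These are equivalences. Now consider

$$\operatorname{colim}A^\otimes c\rho\longrightarrow\operatorname{colim}A^\otimes c\longrightarrow\operatorname{colim}A^\otimes .$$

The composite is the map induced by the counit, so it is an equivalence. The first map is an equivalence because right adjoints are cofinal. So the second map is an equivalence. By (2), it is the product map Ã(V)⊗Ã(V′) → Ã(V⊔V′).

**Step 4. If A ∈ Fact(𝔘), then Ã satisfies descent.** Let B = U₁⊔⋯⊔Uₙ with Uᵢ ∈ 𝔘 and n ≥ 1. By Step 3, the product maps give an equivalence of functors

$$\tilde A|_{O(B)}\simeq A|_{O(U_1)}\boxtimes\cdots\boxtimes A|_{O(U_n)}.$$

By Theorem B and induction on n, this is a Weiss cosheaf, or a Weiss hypercosheaf in the case of Fact^hyp. Since Ã is 𝔅-small, Lemma 2 gives Ã ∈ Fact(X).

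**Step 5. The counit is an equivalence.** Let A ∈ Fact(X). By the triangle identity, the counit j_!j*A → A is an equivalence on 𝔘. Both sides are multiplicative, so it is an equivalence on 𝔅. Both sides are 𝔅-small, so it is an equivalence everywhere.

Thus j_! and j* are inverse equivalences between Fact(𝔘) and Fact(X). By Step 1, (1) is an equivalence.

**Step 6. Tensor products.** Algebras over Disj(X) carry the pointwise symmetric monoidal structure [HA, 3.2.4.4], which is compatible with restriction. Multiplicative algebras are closed under it.

The unit is the constant functor 𝟙. Its extension to presheaves is H ↦ H_∅⊗𝟙, so it is a Weiss hypercosheaf. The functor underlying A⊗A′ is the pushforward of A⊠A′ along the fold map X⊔X → X. It therefore satisfies descent by Theorem B.

So Fact(X) is a symmetric monoidal subcategory. Limits of symmetric monoidal ∞-categories are computed on underlying ∞-categories, which completes the proof. ∎

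**Remark.** The hypothesis on 𝒞 enters only through Theorem B. Descent is preserved by colimit-preserving functors and is detected by a jointly conservative family of them. So Theorems A and B also hold whenever 𝒞 has a jointly conservative family of colimit-preserving symmetric monoidal functors to compactly assembled targets. An example is the derived ∞-category of a commutatively ringed site with enough points.

## 5. Proof of Theorem C(1)

The example is modelled on the classical fact that a product of spatial locales need not be spatial.

**The coefficient category.** Let K = ℕ∪{∞} be the one-point compactification of ℕ. The poset O(K) is symmetric monoidal under union. Give PSh(O(K)) the corresponding Day convolution ⋆. For finite s ⊂ K there is a natural equivalence

$$(H\star yV)_s\simeq H_{s\setminus V}.$$

Indeed, both sides preserve colimits in H. For H = yU, both are a point if s ⊂ U∪V and are empty otherwise.

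So convolution with a representable preserves stalkwise equivalences. By taking colimits, so does convolution with any presheaf. Therefore ℋ_K is presentably symmetric monoidal, and the localized Yoneda functor y: O(K) → ℋ_K is symmetric monoidal [HA, 2.2.1.9].

Compose y with the operad map Disj(K) → (O(K),∪). This gives a multiplicative algebra. It is a Weiss hypercosheaf, because its extension to presheaves is the localization functor itself.

Set

$$\mathcal C=\mathcal H_K\otimes\mathcal H_K\otimes D(k).$$

The two canonical functors ℋ_K → 𝒞 are symmetric monoidal and preserve colimits. They send this algebra to two objects A, B ∈ Fact^hyp(K).

**A functor detecting the failure of descent.** Define φ: O(K)×O(K) → Spaces by

$$\varphi(U,V)=\begin{cases}\ast&\text{if }\infty\in U\cap V\text{ and }U\cup V=K,\\ \varnothing&\text{otherwise.}\end{cases}$$

Extend φ to pairs of presheaves so that it preserves colimits in each variable.

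If ∞ ∉ V, then φ(−,yV) is constantly empty. If ∞ ∈ V, then s = (K∖V)∪{∞} is finite, and φ(−,yV) is the stalk functor at s. In both cases φ(−,yV) inverts stalkwise equivalences. By taking colimits, so does φ(−,H) for every H. By symmetry, the same holds in the other variable.

Thus φ descends to ℋ_K⊗ℋ_K. Tensoring with D(k) gives a colimit-preserving functor Φ: 𝒞 → D(k) such that

$$\Phi(A(K)\otimes B(K))\simeq k,\qquad \Phi(A(U)\otimes B(V))\simeq0\quad\text{if }U\cup V\ne K.\tag{3}$$

**Failure of gluing.** Let M be a nonempty manifold of positive dimension. Choose disjoint open sets N, N′ ⊂ M and embeddings e, e′: K → M with images in N and N′ respectively. Cover M by M₁ = M∖e′(K) and M₂ = M∖e(K).

Take the restriction of e_*A to M₁ and the restriction of e′_*B to M₂. On M₁∩M₂ both are pushed forward from the empty space. They are therefore equivalent there, and they define an object of the right side of (1).

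Suppose this object comes from 𝒜 ∈ Fact(M). By multiplicativity,

$$\mathcal A(U\sqcup V)\simeq A(e^{-1}U)\otimes B(e'^{-1}V)\qquad(U\subset N,\ V\subset N').$$

The sets (N∖{e(n)}) ⊔ (N′∖{e′(n)}), for n ∈ ℕ, form a Weiss cover of N⊔N′. By (3), Φ𝒜 vanishes on the whole sieve they generate, while Φ𝒜(N⊔N′) ≃ k. This contradicts Weiss descent.

**Failure for tensor products.** The sets M∖{e(n)} form a Weiss cover of M. By (3), Φ∘(e_*A⊗e_*B) vanishes on the sieve they generate and has value k on M. So e_*A⊗e_*B is not a Weiss cosheaf.

All the input algebras are hypercosheaves, so both failures also occur for Fact^hyp. ∎

## 6. Proof of Theorem C(2)

We use D(k)-valued sheaves on locally compact spaces, *without hypercompletion*. We need the following standard facts [HA, §5.5.5; Vo].

1. For a sheaf 𝓕, the functor U ↦ Γ_c(U;𝓕) is a cosheaf for ordinary open covers. Every cosheaf arises in this way.
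2. If Z is closed in Ω, there is a cofibre sequence Γ_c(Ω∖Z;𝓕) → Γ_c(Ω;𝓕) → Γ_c(Z;𝓕|_Z). If 𝓕 vanishes on both Z and Ω∖Z, then 𝓕 = 0.
3. There is a natural equivalence Γ_c(U×V;𝓕⊠𝓖) ≃ Γ_c(U;𝓕)⊗Γ_c(V;𝓖). For sheaves, ⊠ denotes the usual external product on the product space.

Let Q = [0,1]^ℕ. By fact 1 there is a sheaf ω on Q such that Γ_c(U;ω) is the singular chain complex of U (compare [HTT, 6.5.4.8]).

For x ∈ Q, the space Q∖{x} is an increasing union of open sets, the n-th of which is homotopy equivalent to a punctured n-cube. So Q∖{x} has the homology of a point. By fact 2, every stalk of ω is zero.

Put Ω = Q×Q, and let 𝓕 and 𝓖 be the pullbacks of ω along the two projections. Both have zero stalks. However, by fact 3,

$$\Gamma_c(\Omega;\mathcal F\otimes\mathcal G)\simeq\Gamma_c(Q;\omega)^{\otimes2}\simeq k.\tag{4}$$

The next lemma is a variant of Bernstein's construction.

**Lemma 4.** *There are disjoint dense subsets X, Y ⊂ Ω such that, for every n ≥ 1 and every locally closed Z ⊂ Ωⁿ,*

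$$Z\cap X^n=\varnothing\ \Rightarrow\ \mathcal F^{\boxtimes n}|_Z=0,\qquad Z\cap Y^n=\varnothing\ \Rightarrow\ \mathcal G^{\boxtimes n}|_Z=0.$$

*Proof.* Suppose that 𝓕^{⊠n}|_Z ≠ 0. Let Z′ be the complement in Z of the largest open subset on which this sheaf vanishes. Then Z′ is a nonempty Polish space. By fact 2, the sheaf has nonzero restriction to every nonempty open subset of Z′.

On each slice {z : zᵢ = a} the sheaf vanishes, because it has the stalk 𝓕_a = 0 as a tensor factor. So every slice meets Z′ in a closed nowhere dense set. Consequently Z′ has no isolated points, and the closed relation

$$\{(z,z'):z_i=z'_l\text{ for some }i,l\}$$

is nowhere dense in Z′×Z′.

Mycielski's theorem [Ke, 19.1] states that, for a meagre binary relation on a nonempty perfect Polish space, there is a Cantor set whose distinct points are unrelated. So Z contains 𝔠 = 2^{ℵ₀} points with pairwise disjoint sets of coordinates. In particular, given fewer than 𝔠 points of Ω, some point of Z has no coordinate among them. The same argument applies to 𝓖.

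There are at most 𝔠 pairs (n,Z) on which one of the two sheaves is nonzero. List the resulting requirements, "Z meets Xⁿ" and "Z meets Yⁿ", in order type at most 𝔠. Include in the list the requirements that X and Y each meet every nonempty open subset of Ω; such subsets have cardinality 𝔠.

Meet the requirements by transfinite recursion, each time adding finitely many unused points to X or to Y. This is possible because fewer than 𝔠 points have been used at every stage. ∎

For U open in X, let Ũ be the largest open subset of Ω whose intersection with X is U. It is the complement of the closure of X∖U. The map U ↦ Ũ preserves finite intersections and sends X to Ω. By density, Ũ is contained in the closure of U; in particular Ũ is empty when U is. Use the same notation for open subsets of Y. Define

$$L(U)=\Gamma_c(\tilde U;\mathcal F),\qquad L'(V)=\Gamma_c(\tilde V;\mathcal G),\qquad A=\operatorname{Sym}L,\qquad B=\operatorname{Sym}L'.$$

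Here Sym L = ⨁ₙ(L^{⊗n})_{hΣₙ} is the free commutative algebra. The tensor product is the coproduct of commutative algebras. So A and B are algebras over Disj(X) and Disj(Y).

**A and B are factorization algebras.** We have L(∅) = 0. Let W = U⊔V be a disjoint union of open subsets of X. Then W̃∖(Ũ⊔Ṽ) is locally closed and misses X. By Lemma 4 and fact 2, L(U)⊕L(V) ≃ L(W). Hence A is multiplicative.

Let {Uᵢ} be a Weiss cover of U and let n ≥ 1. By facts 1 and 3, the descent map for L^{⊗n} is

$$\Gamma_c\Big(\bigcup_i\tilde U_i^{\,n};\mathcal F^{\boxtimes n}\Big)\longrightarrow\Gamma_c(\tilde U^n;\mathcal F^{\boxtimes n}).$$

The difference of the two open sets misses Xⁿ, precisely because the cover is Weiss. So the map is an equivalence, by Lemma 4 and fact 2. For n = 0 the functor L^{⊗n} is constant and also satisfies descent. Weiss cosheaves are closed under colimits, so A ∈ Fact(X). Likewise B ∈ Fact(Y).

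**They do not glue.** Consider the topological disjoint union X⊔Y, which is separable and metrizable, with the cover {X,Y}. Suppose (A,B) were in the essential image of (1). By multiplicativity, A⊠B would be a Weiss cosheaf. So would its retract L⊠L′.

Let R = {(U,V) ∈ O(X)×O(Y) : Ũ∩Ṽ = ∅}. Any two disjoint finite subsets of Ω have open neighbourhoods N and N′ with disjoint closures. For U = N∩X and V = N′∩Y we then have (U,V) ∈ R, N ⊂ Ũ and N′ ⊂ Ṽ. This has two consequences.

* R is a Weiss sieve on X⊔Y, since X∩Y = ∅ in Ω.
* The union of the sets Ũ×Ṽ over R is Ω²∖Δ, where Δ is the diagonal.

By facts 1 and 3, the descent map of L⊠L′ for R is therefore

$$\Gamma_c(\Omega^2\setminus\Delta;\mathcal F\boxtimes\mathcal G)\longrightarrow\Gamma_c(\Omega^2;\mathcal F\boxtimes\mathcal G).$$

By fact 2 and (4), its cofibre is k. So it is not an equivalence, a contradiction. ∎
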